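\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\M}{\mathbb M^{3\times3}}
\newcommand{\ms}{\mathbb M^{3\times3}_{sym}}
\newcommand{\mt}{\mathbb M^{2\times2}_{sym}}
\newcommand{\md}{\mathbb M^{3\times3}_D}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Diss}{\operatorname{Diss}}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
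\newcommand{\HH}{\mathcal H}
\newcommand{\Mb}{\mathcal M_b}
\newcommand{\sE}{\mathsf E}
\newcommand{\sW}{\mathsf W}
\newcommand{\sS}{\mathsf S}
\newcommand{\sN}{\mathsf N}
\newcommand{\be}{\mathbf e}
\newcommand{\deb}{\rightharpoonup}
\newcommand{\debs}{\overset{*}{\rightharpoonup}}

\begin{document}
\title[Thin plates in finite plasticity with vanishing hardening]
{Quasistatic evolution of thin plates in finite plasticity:\\ vanishing hardening and its sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study quasistatic evolutions of a plate of thickness $\ep$ in finite plasticity, at energies of order $\ep^{2\alpha-2}$ with $\alpha\ge3$, when the hardening energy is multiplied by a modulus $\eta_\ep$. Convergence to a plate model was known for $\eta_\ep=1$. We prove it whenever $\eta_\ep$ converges and $\eta_\ep/\ep^{\alpha-1}\to\infty$. If $\eta_\ep\to0$, the limit is a perfectly plastic plate, of Kirchhoff--Love type for $\alpha>3$ and of von K\'arm\'an type for $\alpha=3$. The condition on $\eta_\ep$ is optimal: if it is violated, the conclusion is false for suitable von Mises materials. Without hardening it is false for all of them.
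\end{abstract}
\maketitle

\section{Introduction}
This paper determines how much hardening is needed to derive evolutionary plate models from three-dimensional finite plasticity. In the static, purely elastic case a hierarchy of plate theories was obtained in \cite{FJM,FJM2}. For rate-independent evolutions the basic tool is the scheme of \cite{MRS}, by which Mielke and Stefanelli \cite{MS} justified linearized plasticity with hardening. Davoli \cite{D}, building on the static analysis in \cite{D1}, combined linearization with dimension reduction and obtained linear and von K\'arm\'an elastoplastic plates. More recently, rods in the bending regime were treated in \cite{NR}, with additional strain gradient terms. In these works on finite plasticity the hardening has fixed strength. It provides the $L^2$ bound on the plastic strain from which compactness follows, and its role is stressed in the introduction of \cite{D}.

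Perfect plasticity \cite{DDM} has mostly been approached from models that are already geometrically linear. This is the case for the plates and shallow shells in \cite{DM,MM}, and for the vanishing hardening limits in \cite{BMR,BVZ}. The only derivation from finite plasticity that we know of is the one-dimensional result of Giacomini and Musesti \cite{GM}.

We work in the setting of \cite{D}. The plate occupies $\omega\times(-\frac\ep2,\frac\ep2)$. It is driven by a boundary datum which produces strains of order
\[
\delta:=\ep^{\alpha-1},\qquad\alpha\ge3 .
\]
After rescaling to unit thickness, the energy of a deformation $y$ with plastic strain $P$ is
\[
\int_\Omega W_{el}(\nabla_\ep y\,P^{-1})\,dx+\eta_\ep\int_\Omega W_{hard}(P)\,dx,
\]
and the dissipation is $\delta\int_\Omega D(P_1,P_2)\,dx$. The only new feature is the modulus $\eta_\ep\ge0$, which equals $1$ in \cite{D}.

Our main result, Theorem \ref{main}, states that if
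\begin{equation}\label{hard}
\eta_\ep\to\eta_0\in[0,\infty)\qquad\text{and}\qquad\frac{\eta_\ep}{\ep^{\alpha-1}}\to\infty,
\end{equation}
then quasistatic evolutions converge to an evolution of a plate with hardening modulus $\eta_0$. The energies and the dissipations converge, and the elastic strains converge strongly. For $\eta_0>0$ the limit is the one found in \cite{D}. For $\eta_0=0$ the plastic strain is a measure, and the displacements belong to $BD(\omega)\times BH(\omega)$. We then obtain the perfectly plastic plate of \cite{DM} if $\alpha>3$, and a perfectly plastic von K\'arm\'an plate if $\alpha=3$.

It is natural to ask whether hardening can be dropped altogether. Theorem \ref{sharp} shows that it cannot, and that the second condition in \eqref{hard} is exactly what is needed for the result to hold for all materials. The obstruction is the formation of slip bands with volume fraction of order $\delta$, in which the plastic strain is of order one. They dissipate less than the linearized theory predicts, and their hardening energy $\eta_\ep\delta$ is affordable when $\eta_\ep\le C\delta$.

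The proof of Theorem \ref{main} has to overcome three difficulties. First, the scaled plastic strains are bounded only in $L^1$, where geometric rigidity is not available. Using the $L^2$ bound from hardening in the estimates of \cite{FJM2} would control the quadratic terms in the strain only for $\eta_\ep\gg\ep^{\alpha-3}$, which excludes vanishing hardening when $\alpha=3$. We prove instead a $W^{1,1}$ estimate for the approximate rotations (Proposition \ref{rig}), and combine it with the embedding $W^{1,1}(\omega)\subset L^2(\omega)$. Second, this embedding is not compact, so the von K\'arm\'an term may concentrate. We show that it can do so only on countably many vertical segments. These are invisible to the limit displacement, and the energy balance rules them out a posteriori. Third, for $\alpha=3$ the natural bound on the power of the boundary datum is superlinear in the energy and dissipation. We close the a priori estimate by a continuation argument based on the yield condition of the limit problem.

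Several tools come from earlier work. The recovery deformations, obtained by composition with a truncated Kirchhoff--Love map, are those of \cite{D}. The multiplicative update of the plastic strain and the cancellation in the quadratic energy are from \cite{MS}. The splitting of the stress follows \cite{MSc,D}, and the choice of time-dependent subsequences follows \cite{DFT,FM}.

We do not treat $\alpha<3$, and we keep the assumption of \cite{MS,D} that $P$ ranges in a compact subset of $SL(3)$. When \eqref{hard} fails we do not identify the limit. Nor do we decide what happens for a given material when $\eta_\ep=c\,\ep^{\alpha-1}$ and $c$ is large compared with its yield stress.

Section \ref{prel} describes the model, and Section \ref{comp} contains the compactness results and an approximation lemma. In Section \ref{quas} we state the convergence theorem and construct the joint recovery sequence. The theorem is proved in Section \ref{conv} and applied to time-discrete solutions in Section \ref{appr}. Section \ref{opt} shows that \eqref{hard} is optimal.

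\smallskip
\noindent\textbf{Notation.}
We write $x=(x',x_3)$, $I=(-\frac12,\frac12)$, and $\be_1,\be_2,\be_3$ for the canonical basis. A prime denotes the first two components of a vector or the upper left $2\times2$ block of a matrix. Planar vectors and matrices are identified with three-dimensional ones by adding zeros. We set $a\odot b=\sym(a\otimes b)$ and $Eu=\sym Du$, and $\md$ is the space of symmetric trace-free matrices. The parameter $\ep$ runs through a sequence tending to zero, and subsequences are not relabelled. Finally, $L:=1$ if $\alpha=3$ and $L:=0$ if $\alpha>3$, so that $\delta/\ep^2\to L$.

\section{Preliminaries and setting of the problem}\label{prel}
Let $\omega\subset\R^2$ be a bounded connected open set of class $C^2$. Let $\gamma_d\subset\partial\omega$ be nonempty and relatively open, with finite relative boundary $J$. The case $\gamma_d=\partial\omega$ is allowed. We set
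\[
\Omega=\omega\times I,\qquad\Gamma_d=\gamma_d\times I,\qquad\mathcal O=\R^2\setminus(\partial\omega\setminus\gamma_d).
\]
By pushing an arc of $\gamma_d$ outwards, we fix a bounded connected $C^2$ domain $\omega^+$ with $\omega\subset\omega^+\subset\mathcal O$ and $\omega^+\setminus\overline\omega\neq\emptyset$.

\smallskip
\noindent\textbf{The elastic energy.}
Let $\M_+$ be the set of matrices with positive determinant. We assume that
\begin{itemize}
\item[(H1)] $W_{el}\in C^1(\M_+)$, and $W_{el}=+\infty$ outside $\M_+$;
\item[(H2)] $W_{el}(Id)=0$, and $DW_{el}$ is differentiable at $Id$;
\item[(H3)] $W_{el}(RF)=W_{el}(F)$ for $R\in SO(3)$;
\item[(H4)] $W_{el}(F)\ge c\dist^2(F,SO(3))$ for some $c>0$;
\item[(H5)] $|F^TDW_{el}(F)|\le C(W_{el}(F)+1)$ on $\M_+$.
\end{itemize}
With $\C=D^2W_{el}(Id)$ and $Q(F)=\frac12\C F:F$, we have
\begin{equation}\label{taylor}
W_{el}(Id+F)=Q(F)+o(|F|^2),\qquad DW_{el}(Id+F)=\C F+o(|F|).
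\end{equation}
The form $Q$ depends only on $\sym F$ and is positive definite on $\ms$. For $F\in\M_+$ the matrix $DW_{el}(F)F^T$ is symmetric. Moreover, for $G_1,G_2$ in a fixed neighbourhood of $Id$,
\begin{gather}
|DW_{el}(F)F^T|\le C(W_{el}(F)+1),\label{kirch}\\
|W_{el}(G_1FG_2)-W_{el}(F)|\le C(W_{el}(F)+1)(|G_1-Id|+|G_2-Id|);\label{mult}
\end{gather}
see \cite[Remark 2.1]{D} and \cite[Lemma 4.1]{MS}.

For $\xi\in\mt$ let $\A\xi$ be the minimizer of $Q$ among symmetric matrices with planar block $\xi$. It is characterized by $(\C\A\xi)\be_3=0$. We put $\C_2\xi=\C\A\xi$ and $Q_2(\xi)=Q(\A\xi)=\frac12\C_2\xi:\xi$.

\smallskip
\noindent\textbf{Hardening.}
Let $K\subset SL(3)$ be compact, with $Id$ in its relative interior. The function $W_{hard}:K\to[0,\infty)$ is continuous and satisfies
\begin{equation}\label{wh}
W_{hard}(P)\ge c|P-Id|^2,\qquad W_{hard}(P)=B(P-Id)+o(|P-Id|^2),
\end{equation}
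where $B$ is a positive definite quadratic form on $\M$. The constraint $P\in K$ is imposed also when $\eta_\ep=0$.

\smallskip
\noindent\textbf{Dissipation.}
Let $H:\md\to[0,\infty)$ be convex, positively one-homogeneous and positive away from $0$. We extend it by $+\infty$ to $\M$. The dissipation distance
\[
D(P_1,P_2)=\inf\Big\{\int_0^1H(\dot cc^{-1})\,d\tau:\ c\in C^1([0,1];\M_+),\ c(0)=P_1,\ c(1)=P_2\Big\}
\]
is continuous on $SL(3)\times SL(3)$ and satisfies the triangle inequality \cite{M}. Clearly
\begin{equation}\label{Dup}
D(P,\exp(\xi)P)\le H(\xi)\qquad\text{for }\xi\in\md .
\end{equation}
The function $H$ is the support function of
$\mathcal S=\{\Sigma\in\M:\Sigma:\xi\le H(\xi)\text{ for all }\xi\in\md\}$.
We shall also use
\[
H_r(\xi)=\min\{H(\zeta):\zeta\in\md,\ \zeta'=\xi\},\qquad\xi\in\mt,
\]
which is finite, convex and positively one-homogeneous, hence Lipschitz. For a measure $\mu$ we write $\HH(\mu)=\int H(d\mu/d|\mu|)\,d|\mu|$, and we define $\HH_r$ in the same way.

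\begin{lem}\label{Dlow}
Let $P_1,P_2\in K$ and $m=|P_1-Id|+|P_2-Id|$. Then $|P_2-P_1|\le CD(P_1,P_2)$. Moreover, for every $k>0$ there is $C_k$ such that
\[
\Sigma:(P_2-P_1)\le D(P_1,P_2)+C_km^2\qquad\text{for all }\Sigma\in\mathcal S\text{ with }|\Sigma|\le k .
\]
\end{lem}
\begin{proof}
Let $c$ join $P_1$ to $P_2$, let $\xi=\dot cc^{-1}$, and suppose that $l=\int_0^1H(\xi)\,d\tau$ is finite. Since $\int_0^1|\xi|\,d\tau\le Cl$, Gronwall's lemma gives $|c(\tau)-P_1|\le C(\exp(Cl)-1)$. The first claim follows, because $K$ is bounded.

If $l\ge km$, then $\Sigma:(P_2-P_1)\le l$. Otherwise $|c-Id|\le C_km$ along the path, and
\[
\Sigma:(P_2-P_1)=\int_0^1\Sigma:\xi\,d\tau+\int_0^1\Sigma:\xi(c-Id)\,d\tau\le l+C_km^2 .\qedhere
\]
\end{proof}

\subsection{Change of variable and formulation of the problem}
The boundary data satisfy
\[
u^0\in C^1\big([0,T];W^{1,\infty}(\R^2;\R^2)\cap C^1(\R^2;\R^2)\big),\qquad
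v^0\in C^1\big([0,T];W^{2,\infty}(\R^2)\cap C^2(\R^2)\big).
\]
As in \cite{D}, we fix numbers $\ell_\ep$ and truncations $\theta_\ep\in C^1(\R)$ such that
\[
\ep\ell_\ep\to\infty,\quad\delta\ell_\ep\to0,\quad\theta_\ep(s)=s\text{ for }|s|\le\ell_\ep,\quad|\theta_\ep(s)|\le\min\{|s|,2\ell_\ep\},\quad|\dot\theta_\ep|\le2 .
\]
One may take $\ell_\ep=\ep^{-3/2}$. For $x\in\R^3$ let
\[
\Phi^\ep[u,v](x)=\delta\big(u(x')-\theta_\ep(\tfrac{x_3}\ep)\nabla v(x')\big)+\tfrac\delta\ep v(x')\be_3 .
\]
Then $\nabla\Phi^\ep[u,v]=\frac\delta\ep\sW[v]+\delta\,\sS^\ep[u,v]$, where
\begin{equation}\label{WS}
\begin{aligned}
\sW[v]&=\be_3\otimes\nabla v-\nabla v\otimes\be_3,\\
\sS^\ep[u,v]&=\nabla u-\theta_\ep(\tfrac{x_3}\ep)\nabla^2v+\tfrac1\ep\big(1-\dot\theta_\ep(\tfrac{x_3}\ep)\big)\nabla v\otimes\be_3 .
\end{aligned}
\end{equation}
Note that $\sW[v]$ is skew-symmetric and that $\|\sS^\ep[u,v]\|_{L^\infty}\le C\ell_\ep$.

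\begin{lem}\label{trunc}
Let $u_\ep\to u$ in $W^{1,\infty}\cap C^1$ and $v_\ep\to v$ in $W^{2,\infty}\cap C^2$. Let $w^\ep:\Omega\to\R^3$ satisfy $(w^\ep)'\to x'$ in measure and $w_3^\ep/\ep\to Z$ in $L^2$. Then $\sW[v_\ep]\circ w^\ep\to\sW[v]$ boundedly in measure, and $\sS^\ep[u_\ep,v_\ep]\circ w^\ep\to\nabla u-Z\nabla^2v$ in $L^2$.
\end{lem}
\begin{proof}
The set $\{|w^\ep_3|\ge\ep\ell_\ep\}$ has measure at most $C\ell_\ep^{-2}$. Hence $\theta_\ep(w^\ep_3/\ep)\to Z$ in $L^2$, and $\ep^{-1}\|1-\dot\theta_\ep(w^\ep_3/\ep)\|_{L^2}\le C/(\ep\ell_\ep)\to0$. The remaining factors converge boundedly in measure.
\end{proof}

The boundary datum is $\phi^\ep(t)=id+\Phi^\ep[u^0(t),v^0(t)]$. Since $\|\nabla\phi^\ep-Id\|_{L^\infty}\le C\delta\ell_\ep$, it is a $C^1$ diffeomorphism of $\R^3$ for small $\ep$. Let $\psi^\ep(x)=(x',\ep x_3)$ and $\nabla_\ep=(\nabla'|\frac1\ep\partial_3)$. The state space is
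\[
\mathcal Q_\ep=\{q=(z,P)\in W^{1,2}(\Omega;\R^3)\times L^2(\Omega;K):\ z=\psi^\ep\text{ on }\Gamma_d\}.
\]
At time $t$ a state determines the deformation $y=\phi^\ep(t,z)$ and the gradients $F=\nabla_\ep y$ and $F_{el}=FP^{-1}$. After division by $\delta^2$, the energy and the dissipation are
\[
\E_\ep(t,q)=\frac1{\delta^2}\int_\Omega\big(W_{el}(F_{el})+\eta_\ep W_{hard}(P)\big)dx,\qquad
\D_\ep(P_1,P_2)=\frac1\delta\int_\Omega D(P_1,P_2)\,dx .
\]
To a state of finite energy we associate a rotation $R$, an elastic strain $e$ and a plastic strain $p$ by
\[
F_{el}=R(Id+\delta e)\quad\text{(polar decomposition)},\qquad P=Id+\delta p .
\]
We also define the scaled stress and displacement
\[
\sigma=\tfrac1\delta DW_{el}(F_{el})F_{el}^T,\qquad U=\big(\tfrac1\delta(y'-x'),\ \tfrac\ep\delta(y_3-\ep x_3)\big).
\]
For a sequence of states all these quantities carry the superscript $\ep$.

By \eqref{kirch} and \eqref{mult}, the map $t\mapsto\E_\ep(t,q)$ is of class $C^1$ as soon as it is finite at one time. Its derivative is the power
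\begin{equation}\label{power}
\Theta_\ep(t,q)=\int_\Omega\sigma:\tfrac1\delta\sym\big(\nabla\dot\phi^\ep(\nabla\phi^\ep)^{-1}\big)(t,z)\,dx .
\end{equation}

\subsection{Reduced states}
We use the space $BD(\omega)$ of functions of bounded deformation and the space $BH(\omega)=\{v\in W^{1,1}(\omega):\nabla v\in BV\}$; see \cite{T}. In two dimensions $BD\subset L^2$ and $BH\subset W^{1,2}$, and the measures $Eu$ and $D^2v$ have no atoms \cite{ACD}. Hence
\[
\sE(u,v):=Eu-x_3D^2v,
\]
as a measure in three variables, gives no mass to vertical segments $\{x'\}\times I$.

Let $\mathcal A(t)$ be the set of all
\[
(u,v,e,p)\in BD(\omega)\times BH(\omega)\times L^2(\Omega;\mt)\times\Mb(\Omega\cup\Gamma_d;\md)
\]
such that $v=v^0(t)$ on $\gamma_d$ and, with $u-u^0(t)$ and $v-v^0(t)$ extended by zero,
\begin{equation}\label{compat}
\sE(u-u^0,v-v^0)=p'+1_\Omega\big(e-\tfrac L2\nabla v\otimes\nabla v-\sE(u^0,v^0)\big)\quad\text{in }\mathcal O\times I .
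\end{equation}
In $\Omega$ this reads
\[
Eu+\tfrac L2\nabla v\otimes\nabla v-x_3D^2v=e+p'.
\]
On $\Gamma_d$ it is the usual relaxed boundary condition: $p'$ has surface density $(u^0-u-x_3\nabla(v^0-v))\odot\nu$, where $\nu$ is the outer normal.

The first moment in $x_3$ of \eqref{compat} bounds $D^2(v-v^0)$ in $\omega^+$. Since $\nabla(v-v^0)=0$ in $\omega^+\setminus\overline\omega$, the Sobolev--Poincar\'e inequality gives
\begin{equation}\label{vest}
\|\nabla v\|_{L^2}\le C\big(\|v^0(t)\|_{W^{2,\infty}}+\|e\|_{L^2}+\|p'\|_{\Mb}\big).
\end{equation}
The reduced energy is
\[
\E_0(e,p)=\int_\Omega Q_2(e)\,dx+\eta_0\int_\Omega B(p)\,dx .
\]
The last term is absent if $\eta_0=0$, and equals $+\infty$ if $\eta_0>0$ and $p\notin L^2$.

Let $W^{1,2}_{\gamma_d}$ be the space of maps in $W^{1,2}(\omega;\R^2)$ vanishing on $\gamma_d$. Let $W^{2,2}_{\gamma_d}$ be the space of functions in $W^{2,2}(\omega)$ vanishing on $\gamma_d$ with their gradient. If $p\in L^2$, then \eqref{compat} and Korn's inequality give $u-u^0\in W^{1,2}_{\gamma_d}$ and $v-v^0\in W^{2,2}_{\gamma_d}$.

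\section{Compactness results}\label{comp}
We use two results of Friesecke, James and M\"uller. By \cite[Theorem 3.1]{FJM}, for every $W^{1,2}$ map $\tilde y$ on a ball there is a rotation $R$ with
\[
\|\nabla\tilde y-R\|_{L^2}\le C\|\dist(\nabla\tilde y,SO(3))\|_{L^2},
\]
where $C$ is independent of the ball. By \cite[Theorem 6]{FJM2}, if $S\subset\R^2$ is a bounded Lipschitz domain and $y\in W^{1,2}(S\times I;\R^3)$, there is $\tilde R\in W^{1,2}(S;\M)$ with
\begin{equation}\label{fjm}
\|\nabla_\ep y-\tilde R\|_{L^2}+\ep\|\nabla\tilde R\|_{L^2}\le C\|\dist(\nabla_\ep y,SO(3))\|_{L^2}.
\end{equation}
The next estimate is an $L^1$ counterpart of the gradient bound in \eqref{fjm}.

\begin{prop}\label{rig}
Let $S\subset\R^2$ be a bounded $C^2$ domain and let $\ep$ be small. Let $y\in W^{1,2}(S\times I;\R^3)$ and $d=\dist(\nabla_\ep y,SO(3))$. Then there is $M\in C^1(\overline S;\M)$ such that
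\[
\|\nabla_\ep y-M\|_{L^2(S\times I)}\le C\|d\|_{L^2},\qquad
\|\nabla M\|_{L^1(S)}\le\frac C\ep\int_{S\times I}(d+d^2)\,dx,
\]
with $C$ depending only on $S$.
\end{prop}
\begin{proof}
Write $y=\tilde y\circ\psi^\ep$ and $d=\tilde d\circ\psi^\ep$. Let $n\in C^1_c(\R^2;\R^2)$ extend the inner unit normal of $S$, and put $a(x')=(x'+\ep n(x'),0)$. For small $\ep$ and all $x'\in\overline S$, the ball $B_{x'}$ with centre $a(x')$ and radius $\ep/4$ lies in $S\times\ep I$. Let $\rho$ be a standard mollifier of radius $\ep/4$, and define
\[
M=(\nabla\tilde y*\rho)\circ a .
\]

Fix $x'$. Let $R$ be the rotation given by rigidity on $B_{x'}$, and let $w=R^T\tilde y-id$. Every matrix $G$ satisfies
\[
|\sym G-Id|\le\dist(G,SO(3))+2|G-Id|^2 .
\]
Indeed, a nearest rotation $R_G$ satisfies $\sym R_G-Id=-\frac12(R_G-Id)^T(R_G-Id)$ and $|R_G-Id|\le2|G-Id|$. Therefore
$\int_{B_{x'}}|Ew|\le C\int_{B_{x'}}(\tilde d+\tilde d^2)$.
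Convolving the identity $\partial_j\partial_kw_i=\partial_j(Ew)_{ik}+\partial_k(Ew)_{ij}-\partial_i(Ew)_{jk}$ with $\rho$, we obtain
\[
|\nabla M(x')|\le C|\nabla^2(w*\rho)(a(x'))|\le C\ep^{-4}\int_{B_{x'}}(\tilde d+\tilde d^2).
\]
A given point belongs to $B_{x'}$ only for $x'$ in a set of area $C\ep^2$. Integrating in $x'$ and rescaling gives the second estimate.

For the first one, take $\tilde R$ from \eqref{fjm} and extend it to $\R^2$, with $\|\nabla\tilde R\|_{L^2(\R^2)}\le C\|\nabla\tilde R\|_{L^2(S)}$. By Jensen's inequality,
\[
|M(x')-\tilde R(x')|^2\le C\ep^{-3}\int_{B_{x'}}\big(|\nabla\tilde y(\xi)-\tilde R(\xi')|^2+|\tilde R(\xi')-\tilde R(x')|^2\big)d\xi .
\]
Since $|\xi'-x'|\le C\ep$, integration in $x'$ yields
$\|M-\tilde R\|_{L^2}\le C\|\nabla_\ep y-\tilde R\|_{L^2}+C\ep\|\nabla\tilde R\|_{L^2}$. We conclude by \eqref{fjm}.
\end{proof}

We set
\[
\N_\ep(t,q)=\E_\ep(t,q)+\|p\|_{L^1},
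\]
and we call a sequence $(t_\ep,q^\ep)\in[0,T]\times\mathcal Q_\ep$ \emph{bounded} if $\N_\ep(t_\ep,q^\ep)$ is bounded.

For $\pi\in\Mb(\overline\Omega;\M)$, let $\pi^\flat$ be the restriction of $\pi$ to the part of $\Omega\cup\Gamma_d$ outside the countably many vertical segments charged by $|\pi|$. Removing countably many further segments does not change $\pi^\flat$. Hence $\pi\mapsto\pi^\flat$ is linear, and
\begin{equation}\label{flat}
\HH(\pi)=\HH(\pi^\flat)+\HH(\pi-\pi^\flat).
\end{equation}

\begin{teo}\label{cpt}
Let $(t_\ep,q^\ep)$ be bounded. For any choice of $\eta_\ep\ge0$,
\begin{equation}\label{basic}
F^\ep\to Id,\qquad R^\ep\to Id,\qquad(y^\ep)'\to x'\qquad\text{in }L^2 .
\end{equation}
Assume now \eqref{hard}. Then
\begin{equation}\label{small}
\eta_\ep\|p^\ep\|_{L^2}^2\le C,\qquad\delta\|p^\ep\|^2_{L^2}\to0 .
\end{equation}
Moreover, up to a subsequence, $t_\ep\to t$ and there are $u\in BD(\omega)$, $v\in BH(\omega)$, $\bar e\in L^2(\Omega;\ms)$ and $\pi\in\Mb(\overline\Omega;\M)$ with the following properties.
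\begin{itemize}
\item[(a)] $U^\ep\to(u-x_3\nabla v,v)$ in $L^1$, $e^\ep\deb\bar e$ in $L^2$, and $p^\ep\debs\pi$ in $\Mb(\overline\Omega)$. If $\eta_0>0$, then $p^\ep\deb\pi$ in $L^2$.
\item[(b)] $y_3^\ep/\ep\to x_3+Lv$ in $L^2$.
\item[(c)] $v=v^0(t)$ on $\gamma_d$, and \eqref{compat} holds with $e=\bar e'$ and with $(\sym\pi^\flat)'$ in place of $p'$.
\item[(d)] $\int_\Omega Q(\bar e)\le\liminf\delta^{-2}\int_\Omega W_{el}(F^\ep_{el})$, and $\eta_0\int_\Omega B(\pi)\le\liminf\eta_\ep\delta^{-2}\int_\Omega W_{hard}(P^\ep)$.
\end{itemize}
\end{teo}
\begin{proof}
\emph{Step 1: Rotations.}
By (H4) and the boundedness of $K$,
\[
\|e^\ep\|_{L^2}\le C,\qquad\delta|p^\ep|\le C,\qquad|F^\ep-R^\ep|\le C\delta(|e^\ep|+|p^\ep|).
\]
Extend $y^\ep$ to $\omega^+\times I$ by $\phi^\ep(t_\ep)\circ\psi^\ep$. On the added region $F^\ep=Id+\frac\delta\ep\sW[v^0]+O(\delta)$. As $\sW$ is skew-symmetric and $\delta\le\ep^2$, this matrix has distance $O(\delta)$ from $SO(3)$. Thus $d^\ep=\dist(F^\ep,SO(3))$ satisfies
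\[
\int_{\omega^+\times I}\big(d^\ep+(d^\ep)^2\big)dx\le C\delta,\qquad
\beta_\ep^2:=\frac{\|d^\ep\|^2_{L^2}}\delta\le C\delta\big(1+\|p^\ep\|_{L^2}^2\big)\le C .
\]
Let $M^\ep$ be given by Proposition \ref{rig} on $\omega^+$, and let $\overline M^\ep$ be its mean. The Sobolev--Poincar\'e inequality gives $\|M^\ep-\overline M^\ep\|_{L^2}\le C\delta/\ep$. Comparing with $F^\ep$ on the added region, we get $|\overline M^\ep-Id|\le C(\delta/\ep+\|d^\ep\|_{L^2})$. Consequently
\[
A^\ep=\frac{F^\ep-Id}{\sqrt\delta},\qquad\tilde A^\ep=\frac{M^\ep-Id}{\sqrt\delta}
\]
satisfy
\begin{equation}\label{Aest}
\|A^\ep-\tilde A^\ep\|_{L^2(\Omega)}\le C\beta_\ep,\qquad
\|\tilde A^\ep\|_{W^{1,1}(\omega)}\le C\Big(\frac{\sqrt\delta}\ep+\beta_\ep\Big).
\end{equation}
In particular $A^\ep$ is bounded in $L^2$. Together with the boundary condition and Poincar\'e's inequality, this gives \eqref{basic}.

From now on we assume \eqref{hard}. Then \eqref{small} follows from \eqref{wh}, and so $\beta_\ep\to0$.

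\emph{Step 2: Displacements.}
Expanding $(F^\ep)^TF^\ep=(P^\ep)^T(Id+\delta e^\ep)^2P^\ep$, we find
\begin{equation}\label{green}
\tfrac1\delta\sym(F^\ep-Id)=e^\ep+\sym p^\ep-\tfrac12(A^\ep)^TA^\ep+r^\ep,\qquad
|r^\ep|\le C\delta(|e^\ep|^2+|p^\ep|^2).
\end{equation}
By \eqref{small}, $r^\ep\to0$ in $L^1$, and the left-hand side is bounded in $L^1$. Its planar block is $(EU^\ep)'$. The entries $(EU^\ep)_{i3}$ are the corresponding entries of the left-hand side, multiplied by $\ep$ for $i=1,2$ and by $\ep^2$ for $i=3$.

On $\Gamma_d$ we have $U^\ep=U^0(t_\ep)$, where $U^0=(u^0-x_3\nabla v^0,v^0)$. By the Korn--Poincar\'e inequality and the compact embedding of $BD(\Omega)$ in $L^1$ \cite{T}, a subsequence of $U^\ep$ converges in $L^1$ to some $U\in BD(\Omega)$. The extension by zero of $U-U^0(t)$ has bounded deformation in $\mathcal O\times I$, and the $i3$ entries of its strain vanish. Hence $U=(u-x_3\nabla v,v)$ with $u\in BD(\omega)$, $v\in BH(\omega)$ and $v=v^0(t)$ on $\gamma_d$. A further extraction gives (a).

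The function $y_3^\ep/\ep=x_3+\delta\ep^{-2}U_3^\ep$ converges in $L^1$ to $x_3+Lv$. Its derivatives are $\sqrt\delta\,\ep^{-1}A^\ep_{3j}$, $j=1,2$, and $F^\ep_{33}$, which are bounded in $L^2$. So (b) follows from Rellich's theorem.

\emph{Step 3: The quadratic term.}
If $\alpha>3$, then $A^\ep\to0$ in $L^2$ by \eqref{Aest}.

Let $\alpha=3$. Up to a subsequence, $\tilde A^\ep\to A\in BV(\omega)$ in $L^1$ and weakly in $L^2$. For $i,j\in\{1,2\}$ we have $A^\ep_{ij}=\ep\partial_jU^\ep_i$ and $A^\ep_{3j}=\partial_jU_3^\ep$. Thus $A_{ij}=0$ and $A_{3j}=\partial_jv$, so that $(A^TA)'=\nabla v\otimes\nabla v$.

We now use the concentration-compactness argument of Lions \cite{L}. The functions $w^\ep=1_\omega(\tilde A^\ep-A)$ are bounded in $BV(\R^2)$ and tend to zero in $L^1$. We may assume that $|w^\ep|^2\debs\mu_1$ and $|Dw^\ep|\debs\mu_2$. Sobolev's inequality for $\varphi w^\ep$ gives, in the limit,
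\[
\int\varphi^2\,d\mu_1\le C\Big(\int|\varphi|\,d\mu_2\Big)^2\qquad\text{for }\varphi\in C^1_c(\R^2).
\]
Hence $\mu_1(G)\le C\mu_2(G)^2$ for all Borel sets $G$. The complement of the atoms of $\mu_2$ can be split into pieces of arbitrarily small $\mu_2$ measure, so it is $\mu_1$-negligible. Thus $\mu_1$ is carried by a countable set.

In both cases we obtain
\[
\big((A^\ep)^TA^\ep\big)'\debs L\,\nabla v\otimes\nabla v+\mu\qquad\text{in }\Mb(\overline\Omega),
\]
where $\mu$ is carried by countably many vertical segments. Passing to the limit in \eqref{green}, we get \eqref{compat} with $(\sym\pi)'-\frac12\mu$ in place of $p'$. No other term in \eqref{compat} charges vertical segments. Restricting the identity to the complement of the segments charged by $|\pi|+|\mu|$ proves (c).

\emph{Step 4: Lower bounds.}
Let $\chi^\ep_{el}$ and $\chi^\ep$ be the characteristic functions of $\{|e^\ep|\le\delta^{-1/2}\}$ and $\{|p^\ep|\le\delta^{-1/2}\}$. Both tend to $1$ in measure. By \eqref{taylor}, (H4) and \eqref{wh},
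\begin{equation}\label{lower}
\begin{aligned}
\delta^{-2}W_{el}(F_{el}^\ep)&\ge(1-o(1))\,Q(\chi^\ep_{el}e^\ep)+c(1-\chi_{el}^\ep)|e^\ep|^2,\\
\delta^{-2}W_{hard}(P^\ep)&\ge(1-o(1))\,B(\chi^\ep p^\ep)+c(1-\chi^\ep)|p^\ep|^2,
\end{aligned}
\end{equation}
uniformly in $\Omega$. Then (d) follows by weak lower semicontinuity.
\end{proof}

We close the section with an approximation lemma, in the spirit of the density results in \cite{DM} and \cite[Lemma 3.3]{D}. Let $\mathscr T$ denote the scalar or $\R^2$-valued functions in $C_c^\infty(\R^2\setminus\overline{\gamma_d})$.

\begin{lem}\label{dens}
\emph{(i)} Let $u\in BD(\omega)$ and $v\in BH(\omega)$, with $v=0$ on $\gamma_d$, be extended by zero. Let $\mu=\sE(u,v)$ in $\mathcal O\times I$, and let $k\in L^1(\Omega;\mt)$. Then there are $u_n,v_n\in\mathscr T$ such that $\nabla v_n\to\nabla v$ in $L^2(\omega)$ and
\[
\limsup_{n\to\infty}\int_\Omega H_r\big(\sE(u_n,v_n)-k\big)\,dx\le\HH_r(\mu-k).
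\]
\emph{(ii)} The restrictions to $\omega$ of the functions in $\mathscr T$ are dense in $W^{1,2}_{\gamma_d}$ and in $W^{2,2}_{\gamma_d}$.
\end{lem}
\begin{proof}
For smooth $\varphi=\varphi(x')$ we have $\sE(\varphi u,\varphi v)=\varphi\mu+l[\varphi]$, where
\[
l[\varphi]=\nabla\varphi\odot u-x_3(2\nabla\varphi\odot\nabla v+v\nabla^2\varphi)\in L^1(\Omega).
\]
We first cut off near $J$. Let $\varphi_r$ equal $1$ in the $r$-neighbourhood of $J$ and vanish outside the $2r$-neighbourhood $J_r$, with $|\nabla^j\varphi_r|\le Cr^{-j}$. Put $\omega_r=\omega\cap J_r$. For small $r$, the function $v$ vanishes on a boundary arc of length comparable to $r$ of each component of $\omega_r$. Hence $\|v\|_{L^2(\omega_r)}\le Cr\|\nabla v\|_{L^2(\omega_r)}$. By H\"older's inequality,
\[
\|\sE(\varphi_ru,\varphi_rv)\|_{\Mb}+\|\nabla(\varphi_rv)\|_{L^2}
\le|\mu|\big((J_r\cap\mathcal O)\times I\big)+C\|u\|_{L^2(\omega_r)}+C\|\nabla v\|_{L^2(\omega_r)} .
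\]
The right-hand side tends to zero, because $J\cap\mathcal O=\emptyset$. We may therefore assume that $u$ and $v$ vanish near $J$.

Take a finite smooth partition of unity $(\varphi_i)$ on a neighbourhood of $\overline\omega$. Each $\varphi_i$ is supported in $\omega$, or in a small ball centred on $\partial\omega$. We require that each such ball either meets $\partial\omega$ only in $\gamma_d$, or is disjoint from $\overline{\gamma_d}$, or lies in the region where $u$ and $v$ vanish.

Let $\rho_{i,n}$ be planar mollifiers of radius $1/(4n)$. For balls of the first two kinds we shift them by $1/n$ along the normal at the centre of the ball. For the first kind we choose the direction so that convolution moves the supports of $\varphi_iu$ and $\varphi_iv$ into $\omega$. For the second kind we choose the opposite direction, so that values in $\omega$ of the convolution involve only points of $\omega$. For large $n$ the functions
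\[
u_n=\sum_i(\varphi_iu)*\rho_{i,n},\qquad v_n=\sum_i(\varphi_iv)*\rho_{i,n}
\]
belong to $\mathscr T$, and $\nabla v_n\to\nabla v$ in $L^2(\omega)$. In $\Omega$, with convolution in $x'$ only,
\[
\sE(u_n,v_n)-k=\sum_i\big(\varphi_i(\mu-k)\big)*\rho_{i,n}+\Big(\sum_i(\varphi_ik+l[\varphi_i])*\rho_{i,n}-k\Big).
\]
The last bracket tends to zero in $L^1$, since $\sum_il[\varphi_i]=0$. By subadditivity and Jensen's inequality, the integral of $H_r$ of the first sum is at most $\sum_i\HH_r(\varphi_i(\mu-k))=\HH_r(\mu-k)$. This proves (i).

The same construction proves (ii). Indeed, Poincar\'e's inequality on $\omega_r$, applied to $u$, $v$ and $\nabla v$, gives $\varphi_ru\to0$ in $W^{1,2}$ and $\varphi_rv\to0$ in $W^{2,2}$. The shifted mollifications converge in the same norms.
\end{proof}

\section{The quasistatic evolution problem}\label{quas}
For a map $t\mapsto q^\ep(t)=(z^\ep(t),P^\ep(t))$, let $\Diss_\ep(t)$ be the supremum of $\sum_i\D_\ep(P^\ep(t_{i-1}),P^\ep(t_i))$ over the partitions of $[0,t]$. For $t\mapsto p(t)$, let $\Diss_0(t)$ be the supremum of $\sum_i\HH(p(t_i)-p(t_{i-1}))$.

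Exact three-dimensional evolutions are not known to exist in this setting. We therefore use a notion that also covers time-discrete solutions.

\begin{defin}\label{defep}
Let $\kappa_\ep\ge0$. An \emph{$\ep$-quasistatic evolution with tolerance $\kappa_\ep$} is a map $q^\ep:[0,T]\to\mathcal Q_\ep$ with finite energy at all times, such that:
\begin{itemize}
\item[(qs1)] for every $t$ there is $s\in[0,T]$ with $|s-t|\le\kappa_\ep$ and
\[
\E_\ep(s,q^\ep(t))\le\E_\ep(s,\hat q)+\D_\ep(P^\ep(t),\hat P)+\kappa_\ep\qquad\text{for all }\hat q=(\hat z,\hat P)\in\mathcal Q_\ep;
\]
\item[(qs2)] the function $\Theta_\ep(t):=\Theta_\ep(t,q^\ep(t))$ is integrable, and for every $t$
\[
\E_\ep(t,q^\ep(t))+\Diss_\ep(t)\le\E_\ep(0,q^\ep(0))+\int_0^t\Theta_\ep(s)\,ds+\kappa_\ep .
\]
\end{itemize}
\end{defin}

The evolutions of \cite{D} satisfy these conditions with $\eta_\ep=1$ and $\kappa_\ep=0$. For the limit problem we set
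\[
\Lambda(t,v)=\sE(\dot u^0(t),\dot v^0(t))+L\,\nabla v\odot\nabla\dot v^0(t).
\]

\begin{defin}\label{defred}
A \emph{reduced quasistatic evolution} is a map $t\mapsto(u(t),v(t),e(t),p(t))\in\mathcal A(t)$ with finite energy, such that:
\begin{itemize}
\item[(qs1)$_r$] for every $t$ and every $(\hat u,\hat v,\hat e,\hat p)\in\mathcal A(t)$,
\[
\E_0(e(t),p(t))\le\E_0(\hat e,\hat p)+\HH(\hat p-p(t));
\]
\item[(qs2)$_r$] the function $\Theta_0(t):=\int_\Omega\C_2e(t):\Lambda(t,v(t))\,dx$ is integrable, and for every $t$
\[
\E_0(e(t),p(t))+\Diss_0(t)=\E_0(e(0),p(0))+\int_0^t\Theta_0(s)\,ds .
\]
\end{itemize}
\end{defin}

We can now state the main result.

\begin{teo}\label{main}
Let $\alpha\ge3$ and assume \eqref{hard}. Let $q^\ep$ be $\ep$-quasistatic evolutions with tolerances $\kappa_\ep\to0$. Suppose that, for some $(u_0,v_0,e_0,p_0)\in\mathcal A(0)$ of finite energy,
\begin{gather*}
U^\ep(0)\to(u_0-x_3\nabla v_0,v_0)\ \text{ in }L^1,\qquad p^\ep(0)\debs p_0\ \text{ in }\Mb(\overline\Omega),\\
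\E_\ep(0,q^\ep(0))\to\E_0(e_0,p_0).
\end{gather*}
Then there are a subsequence and a reduced quasistatic evolution with initial value $(u_0,v_0,e_0,p_0)$ such that, for every $t\in[0,T]$,
\begin{equation}\label{c1}
p^\ep(t)\debs p(t)\ \text{ in }\Mb(\overline\Omega),\qquad
\E_\ep(t,q^\ep(t))\to\E_0(e(t),p(t)),\qquad\Diss_\ep(t)\to\Diss_0(t).
\end{equation}
If $\eta_0>0$, then $p^\ep(t)\to p(t)$ strongly in $L^2$. If $\eta_0=0$, the hardening part of $\E_\ep(t,q^\ep(t))$ tends to zero. Moreover,
\begin{equation}\label{c2}
U^\ep(t)\to(u(t)-x_3\nabla v(t),v(t))\ \text{ in }L^1,\qquad e^\ep(t)\to\A e(t)\ \text{ strongly in }L^2 .
\end{equation}
For $\alpha>3$, \eqref{c2} holds along the same subsequence. For $\alpha=3$, it holds along a further subsequence depending on $t$.
\end{teo}

\begin{oss}
For $\eta_\ep=1$ we recover \cite[Theorem 4.9]{D}. In that case the averaged displacements also converge in the Sobolev topologies used there, by the compactness result \cite[Theorem 3.2]{D}. For $\eta_0=0$, the proof gives (qs1)$_r$ and (qs2)$_r$ also for the planar part $p'$, with $H_r$ in place of $H$. When $\alpha>3$, this is the formulation of \cite{DM}.
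\end{oss}

The rest of the section is devoted to the joint recovery sequence. We say that $X^\ep\to X$ \emph{tamely} if $X^\ep\to X$ in $L^2(\Omega;\M)$ and $\delta\|X^\ep\|_{L^\infty}\to0$.

\begin{lem}\label{expand}
Let $(t_\ep,q^\ep)$ be bounded, with $e^\ep\deb\bar e$ in $L^2$. Let $X^\ep\to X$ and $Y^\ep\to Y$ tamely. Then $\int_\Omega\sigma^\ep:X^\ep\,dx\to\int_\Omega\C\bar e:X\,dx$, and
\begin{multline*}
\frac1{\delta^2}\int_\Omega\Big[W_{el}\big((Id+\delta X^\ep)F_{el}^\ep(Id+\delta Y^\ep)\big)-W_{el}(F^\ep_{el})\Big]dx\\
\longrightarrow\int_\Omega\big[Q(\bar e+X+Y)-Q(\bar e)\big]dx .
\end{multline*}
\end{lem}
\begin{proof}
By \eqref{basic}, $\tilde X^\ep=(R^\ep)^TX^\ep R^\ep\to X$ tamely. Fix a small $r>0$, and let $G_\ep=\{\delta|e^\ep|\le r\}$. By Chebyshev's inequality,
\[
\int_{\Omega\setminus G_\ep}\big(1+W_{el}(F^\ep_{el})\big)dx\le C_r\delta^2 .
\]
By \eqref{kirch} and \eqref{mult}, the set $\Omega\setminus G_\ep$ contributes at most $C_r\delta(\|X^\ep\|_{L^\infty}+\|Y^\ep\|_{L^\infty})$ to either integral. This tends to zero.

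Let $\varrho(r)$ denote quantities that are independent of $\ep$ and tend to zero with $r$. On $G_\ep$, (H3) and \eqref{taylor} give
\[
|\sigma^\ep:X^\ep-\C e^\ep:\tilde X^\ep|\le\varrho(r)|e^\ep||X^\ep| .
\]
Next, the first argument of $W_{el}$ in the statement equals $R^\ep(Id+\delta\hat e^\ep)$, where, on $G_\ep$ and for small $\ep$,
\[
|\hat e^\ep-e^\ep-\tilde X^\ep-Y^\ep|\le Cr(|X^\ep|+|Y^\ep|),\qquad\delta|\hat e^\ep|\le2r .
\]
Hence, up to an error $\varrho(r)$, the second integral over $G_\ep$ equals
\[
\int_{G_\ep}\big[\C e^\ep:(\tilde X^\ep+Y^\ep)+Q(\tilde X^\ep+Y^\ep)\big]dx .
\]
Since $1_{G_\ep}\tilde X^\ep\to X$ and $1_{G_\ep}Y^\ep\to Y$ strongly in $L^2$, we conclude by letting $\ep\to0$ and then $r\to0$.
\end{proof}

\begin{teo}\label{rec}
Assume \eqref{hard}, and let $(t_\ep,q^\ep)$ be a bounded sequence converging as in Theorem \ref{cpt}. Let $\tilde u,\tilde v\in\mathscr T$, $g\in C_c^\infty(\omega\times\R;\R^3)$ and $\tilde p\in L^\infty(\Omega;\md)$. Set
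\[
X=E\tilde u-(x_3+Lv)\nabla^2\tilde v+\tfrac L2\big(\nabla\tilde v\otimes\nabla\tilde v+|\nabla\tilde v|^2\be_3\otimes\be_3\big)+(\partial_3g)(x',x_3+Lv)\odot\be_3 .
\]
Then there is a bounded sequence $(t_\ep,\hat q^\ep)$ such that
\begin{multline}\label{mrs}
\limsup_{\ep\to0}\big[\E_\ep(t_\ep,\hat q^\ep)-\E_\ep(t_\ep,q^\ep)+\D_\ep(P^\ep,\hat P^\ep)\big]\\
\le\int_\Omega\big[Q(\bar e+X-\tilde p)-Q(\bar e)+H(\tilde p)\big]dx+\eta_0\int_\Omega\big[B(\pi+\tilde p)-B(\pi)\big]dx .
\end{multline}
\end{teo}
\begin{proof}
\emph{Step 1: The plastic strains.}
Let $\chi^\ep$ be the characteristic function of $\{|P^\ep-Id|\le\sqrt\delta\}$. By \eqref{small}, $\chi^\ep\to1$ in measure. Put
\[
\hat P^\ep=\exp(\delta\chi^\ep\tilde p)P^\ep .
\]
For small $\ep$ this map takes values in $K$. By \eqref{Dup}, $\D_\ep(P^\ep,\hat P^\ep)\le\int_\Omega H(\tilde p)\,dx$. Moreover, $\hat p^\ep-p^\ep\to\tilde p$ boundedly in measure, and
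\[
(\hat P^\ep)^{-1}=(P^\ep)^{-1}(Id+\delta Y^\ep),\qquad Y^\ep\to-\tilde p\ \text{ tamely}.
\]
Where $\hat P^\ep\ne P^\ep$, both matrices are within $C\sqrt\delta$ of $Id$. So \eqref{wh} and the first bound in \eqref{small} give
\[
\frac{\eta_\ep}{\delta^2}\int_\Omega\big[W_{hard}(\hat P^\ep)-W_{hard}(P^\ep)\big]dx=\eta_\ep\int_\Omega\big[B(\hat p^\ep)-B(p^\ep)\big]dx+o(1).
\]
Now $\eta_\ep p^\ep\deb\eta_0\pi$ in $L^2$. For $\eta_0=0$ this follows from $\|\eta_\ep p^\ep\|_{L^2}\le C\sqrt{\eta_\ep}$. Hence the right-hand side converges to the last term in \eqref{mrs}.

\emph{Step 2: The deformations.}
Let
\[
f^\ep(x)=x+\Phi^\ep[\tilde u,\tilde v](x)+\delta\ep\,g(x',\tfrac{x_3}\ep),\qquad\hat y^\ep=f^\ep\circ y^\ep,\qquad\hat z^\ep=\phi^\ep(t_\ep)^{-1}\circ\hat y^\ep .
\]
The map $f^\ep$ is the identity whenever $x'$ lies in a fixed neighbourhood of $\overline{\gamma_d}$. On $\Gamma_d$ we have $|(y^\ep)'-x'|\le C\delta$. Thus $\hat q^\ep=(\hat z^\ep,\hat P^\ep)\in\mathcal Q_\ep$ for small $\ep$.

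By \eqref{WS}, Lemma \ref{trunc} and Theorem \ref{cpt}(b),
\[
\nabla f^\ep(y^\ep)=Id+\tfrac\delta\ep W^\ep+\delta S^\ep .
\]
Here $W^\ep$ is skew-symmetric and converges to $\sW[\tilde v]$ boundedly in measure, $\|S^\ep\|_{L^\infty}\le C\ell_\ep$, and
\[
S^\ep\to\nabla\tilde u-(x_3+Lv)\nabla^2\tilde v+(\partial_3g)(x',x_3+Lv)\otimes\be_3\qquad\text{in }L^2 .
\]
Consequently
\[
\frac{\nabla f^\ep(y^\ep)^T\nabla f^\ep(y^\ep)-Id}{2\delta}
=\sym S^\ep+\frac\delta{2\ep^2}(W^\ep)^TW^\ep+\frac\delta\ep\sym\big((W^\ep)^TS^\ep\big)+\frac\delta2(S^\ep)^TS^\ep .
\]
This converges tamely to $X$, because $\delta\ell_\ep\to0$ and $\sW[\tilde v]^T\sW[\tilde v]=\nabla\tilde v\otimes\nabla\tilde v+|\nabla\tilde v|^2\be_3\otimes\be_3$. Taking the square root, we see that $\nabla f^\ep(y^\ep)$ is a rotation times $Id+\delta X^\ep$, with $X^\ep\to X$ tamely. By (H3),
\[
W_{el}\big(\nabla_\ep\hat y^\ep(\hat P^\ep)^{-1}\big)=W_{el}\big((Id+\delta X^\ep)F^\ep_{el}(Id+\delta Y^\ep)\big).
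\]
Lemma \ref{expand} now gives \eqref{mrs}, and also the boundedness of $(t_\ep,\hat q^\ep)$.
\end{proof}

\section{Convergence of quasistatic evolutions}\label{conv}
Throughout this section we assume \eqref{hard}. We first study the power.

\begin{lem}\label{pow}
Let $(t_\ep,q^\ep)$ be a bounded sequence converging as in Theorem \ref{cpt}. With $u^0$, $v^0$ and their time derivatives evaluated at $t$, set $\zeta=(v-v^0)\nabla\dot v^0\in W^{1,2}_{\gamma_d}$. Then
\begin{equation}\label{powlim}
\Theta_\ep(t_\ep,q^\ep)\to\int_\Omega\C\bar e:\Big(\Lambda(t,v)-L\,E\zeta+L(\nabla v^0\cdot\nabla\dot v^0)\,\be_3\otimes\be_3\Big)dx .
\end{equation}
Moreover, for every bounded sequence and every $s_\ep\in[0,T]$ with $s_\ep-t_\ep\to0$,
\begin{equation}\label{shift}
\E_\ep(s_\ep,q^\ep)-\E_\ep(t_\ep,q^\ep)\to0 .
\end{equation}
\end{lem}
\begin{proof}
From $y^\ep=\phi^\ep(t_\ep,z^\ep)$ we get $|(z^\ep)'-(y^\ep)'|\le C\delta\ell_\ep$ and
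\[
\frac{z_3^\ep}\ep=\frac{y_3^\ep}\ep-\frac\delta{\ep^2}v^0(t_\ep,(z^\ep)')\to Z:=x_3+L(v-v^0)\qquad\text{in }L^2 .
\]
So Lemma \ref{trunc} applies to $z^\ep$. Let $W^\ep,S^\ep$ be the matrices \eqref{WS} for $(u^0,v^0)$, and $\dot W^\ep,\dot S^\ep$ those for $(\dot u^0,\dot v^0)$, all evaluated at $(t_\ep,z^\ep)$. Write $(\nabla\phi^\ep)^{-1}(t_\ep,z^\ep)=Id-G^\ep$, that is,
\[
G^\ep=(\nabla\phi^\ep)^{-1}\big(\tfrac\delta\ep W^\ep+\delta S^\ep\big).
\]
Then $\|G^\ep\|_{L^\infty}\le C\delta\ell_\ep$, and $G^\ep/\ep\to L\sW[v^0]$ in $L^2$. As $\dot W^\ep$ is skew-symmetric, the factor multiplying the stress in \eqref{power} is
\[
\sym\big(\dot S^\ep-\dot S^\ep G^\ep-\tfrac1\ep\dot W^\ep G^\ep\big).
\]
It is bounded by $C\ell_\ep$, and it converges in $L^2$ to
\[
E\dot u^0-Z\nabla^2\dot v^0+L\nabla\dot v^0\odot\nabla v^0+L(\nabla v^0\cdot\nabla\dot v^0)\,\be_3\otimes\be_3 .
\]
Since $E\zeta=(v-v^0)\nabla^2\dot v^0+\nabla(v-v^0)\odot\nabla\dot v^0$, Lemma \ref{expand} gives \eqref{powlim}.

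In particular, every bounded sequence has a subsequence along which the power has a finite limit. Hence for every $M$ there is $C_M$ such that $|\Theta_\ep|\le C_M$ on $\{\N_\ep\le M\}$ for all small $\ep$. Suppose that $\N_\ep(t_\ep,q^\ep)\le M$. Since $\partial_t\N_\ep=\Theta_\ep$, the function $\N_\ep(\cdot,q^\ep)$ stays below $M+1$ within distance $1/C_{M+1}$ of $t_\ep$. On this interval it is $C_{M+1}$-Lipschitz, which proves \eqref{shift}.
\end{proof}

We call $(t_\ep,q^\ep)$ \emph{almost stable} if $q^\ep$ satisfies the inequality in (qs1) at times $s_\ep$, with $s_\ep-t_\ep\to0$ and $\kappa_\ep\to0$.

\begin{prop}\label{stab}
Let $(t_\ep,q^\ep)$ be bounded, almost stable, and convergent as in Theorem \ref{cpt}. Put $e=\bar e'$.
\begin{itemize}
\item[(i)] We have $\bar e=\A e$, and $\Theta_\ep(t_\ep,q^\ep)\to\int_\Omega\C_2e:\Lambda(t,v)\,dx$.
\item[(ii)] If $\eta_0=0$, then $\|e\|_{L^\infty}\le C$, with $C$ depending only on $\C$ and $H$.
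\item[(iii)] Let $p\in\Mb(\Omega\cup\Gamma_d;\md)$ satisfy $p'=(\sym\pi^\flat)'$, and also $p=\pi$ if $\eta_0>0$. Then $(u,v,e,p)$ belongs to $\mathcal A(t)$ and satisfies \emph{(qs1)$_r$} at time $t$.
\end{itemize}
\end{prop}
\begin{proof}
We apply \eqref{shift} to $q^\ep$ and to $\hat q^\ep$. Almost stability then shows that the right-hand side of \eqref{mrs} is nonnegative.

The functions $(\partial_3g)(x',x_3+Lv(x'))$ form a dense subspace of $L^2(\Omega;\R^3)$. Indeed, let $h$ be orthogonal to all of them, and extend it by zero to $\omega\times\R$. Then $h(x',x_3-Lv(x'))$ is square integrable and independent of $x_3$, so it vanishes.

We may therefore minimize freely over the third row and column of $X$. Taking $\tilde u$, $\tilde v$ and $\tilde p$ equal to zero gives $\bar e=\A e$. For general increments, the minimization replaces $Q$ by $Q_2$. By continuity and Lemma \ref{dens}(ii), the resulting inequality holds for all $\tilde u\in W^{1,2}_{\gamma_d}$ and $\tilde p\in L^2(\Omega;\md)$. We replace $\tilde u$ by $\tilde u+Lv\nabla\tilde v$, which is allowed because $v\in W^{1,2}(\omega)$. With
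\[
\sN(w)=\nabla v\odot\nabla w+\tfrac12\nabla w\otimes\nabla w,
\]
we arrive at
\begin{multline}\label{smooth}
\int_\Omega\big[Q_2(e)+\eta_0B(\pi)\big]dx\\
\le\int_\Omega\Big[Q_2\big(e+\sE(\tilde u,\tilde v)+L\sN(\tilde v)-\tilde p'\big)+\eta_0B(\pi+\tilde p)+H(\tilde p)\Big]dx
\end{multline}
for all $\tilde u\in W^{1,2}_{\gamma_d}$, $\tilde v\in\mathscr T$ and $\tilde p\in L^2(\Omega;\md)$.

Varying only $\tilde u$ gives $\int_\Omega\C_2e:E\tilde u\,dx=0$. Together with $(\C\bar e)\be_3=0$ and \eqref{powlim}, this proves (i). If $\eta_0=0$, varying only $\tilde p$ gives $\C_2e:\xi\le H_r(\xi)$ a.e.\ in $\Omega$, for all $\xi\in\mt$. This proves (ii).

We turn to (iii). Admissibility follows from Theorem \ref{cpt}(c). Let $(\hat u,\hat v,\hat e,\hat p)\in\mathcal A(t)$ have finite energy, and put $\tilde u=\hat u-u$ and $\tilde v=\hat v-v$. Subtracting the two identities \eqref{compat}, we get
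\begin{equation}\label{diff}
\sE(\tilde u,\tilde v)-k=\hat p'-p'\ \text{ in }\mathcal O\times I,\qquad k:=\hat e-e-L\sN(\tilde v)\in L^1(\Omega).
\end{equation}
If $\eta_0>0$, then $\tilde u\in W^{1,2}_{\gamma_d}$ and $\tilde v\in W^{2,2}_{\gamma_d}$. By Lemma \ref{dens}(ii) and the embedding $W^{2,2}\subset W^{1,4}$, inequality \eqref{smooth} extends to such $\tilde v$. The choice $\tilde p=\hat p-p$ gives (qs1)$_r$.

Let $\eta_0=0$. In \eqref{smooth} we can replace $\tilde p'$ by any $\xi\in L^2(\Omega;\mt)$, and $H(\tilde p)$ by $H_r(\xi)$. This is clear for simple functions $\xi$, and follows in general by continuity. Let $(u_n,v_n)$ be given by Lemma \ref{dens}(i) for $\tilde u$, $\tilde v$ and $k$. We use these increments with
\[
\xi_n=\sE(u_n,v_n)+L\sN(v_n)-(\hat e-e)\in L^2 .
\]
Since $\sN(v_n)\to\sN(\tilde v)$ in $L^1$, the difference between $\xi_n$ and $\sE(u_n,v_n)-k$ tends to zero in $L^1$. By \eqref{diff},
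\[
\int_\Omega\big[Q_2(e)-Q_2(\hat e)\big]dx\le\limsup_{n\to\infty}\int_\Omega H_r(\xi_n)\,dx\le\HH_r(\hat p'-p')\le\HH(\hat p-p).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We write $\E_\ep(t)$ and $\N_\ep(t)$ for the values along $q^\ep(t)$.

\emph{Step 1: A priori estimates.}
Consider a bounded, almost stable sequence converging as in Theorem \ref{cpt}. By Proposition \ref{stab}(i) and \eqref{vest}, the limit of its power is bounded in absolute value by
\[
C\|e\|_{L^2}\big(1+\|e\|_{L^2}+\|\pi\|_{\Mb}\big).
\]
If $\eta_0=0$, we use Proposition \ref{stab}(ii). If $\eta_0>0$, we use Theorem \ref{cpt}(d), which bounds $\|e\|_{L^2}^2+\|\pi\|^2_{L^2}$ by the energy. In both cases the limit of the power is at most $C_1(1+\liminf\N_\ep)$ in absolute value. The constant $C_1$ \emph{does not depend on the bound of the sequence}.

Arguing by contradiction along a subsequence, we deduce that for every $M$ there is $\ep_M$ such that
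\begin{equation}\label{boot}
\ep<\ep_M\ \text{ and }\ \N_\ep(t)\le M\quad\Longrightarrow\quad|\Theta_\ep(t)|\le(C_1+1)(1+\N_\ep(t)).
\end{equation}
Consider the absolutely continuous function
\[
G_\ep(t)=1+\N_\ep(0)+\kappa_\ep+\int_0^t|\Theta_\ep(s)|\,ds .
\]
By the assumptions on the initial data, $G_\ep(0)\le G_0$ for some constant $G_0$. Lemma \ref{Dlow} gives $\|p^\ep(t)\|_{L^1}\le\|p^\ep(0)\|_{L^1}+C\Diss_\ep(t)$. Hence (qs2) yields
\[
1+\N_\ep(t)+\Diss_\ep(t)\le C_2G_\ep(t).
\]
Put $C_3=(C_1+1)C_2$ and fix $M>C_2G_0\exp(C_3T)$. For $\ep<\ep_M$, \eqref{boot} gives $\dot G_\ep\le C_3G_\ep$ as long as $C_2G_\ep\le M$. By Gronwall's lemma, $C_2G_\ep$ never reaches $M$. Therefore, for small $\ep$,
\begin{equation}\label{apriori}
\sup_{t\in[0,T]}\big(\N_\ep(t)+\Diss_\ep(t)+|\Theta_\ep(t)|\big)\le C .
\end{equation}

\emph{Step 2: The limit evolution and its stability.}
By \eqref{apriori} and Lemma \ref{Dlow}, the maps $t\mapsto p^\ep(t)$ have uniformly bounded variation in $L^1$. Helly's theorem provides a subsequence such that $p^\ep(t)\debs\pi(t)$ in $\Mb(\overline\Omega)$ for every $t$. Clearly $\pi(0)=p_0$.

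Let $s<t$, and let $\Sigma:\overline\Omega\to\mathcal S$ be continuous. By Lemma \ref{Dlow},
\[
\int_\Omega\Sigma:(p^\ep(t)-p^\ep(s))\,dx\le\D_\ep(P^\ep(s),P^\ep(t))+C_\Sigma\,\delta\big(\|p^\ep(s)\|_{L^2}^2+\|p^\ep(t)\|_{L^2}^2\big).
\]
The last term vanishes in the limit by \eqref{small}. Taking the supremum over $\Sigma$, we obtain
\[
\HH(\pi(t)-\pi(s))\le\liminf_{\ep\to0}\D_\ep(P^\ep(s),P^\ep(t)).
\]
In particular $\pi(t)$ takes values in $\md$. Define
\[
p(t)=p_0+(\pi(t)-p_0)^\flat .
\]
By \eqref{compat}, $p_0'$ charges no vertical segment, so $p(t)'=(\pi(t)^\flat)'$. If $\eta_0>0$, then $\pi(t)\in L^2$ and $p(t)=\pi(t)$. We apply \eqref{flat} to the increments of $\pi$ along a partition, and use the subadditivity of $\HH$. This gives
\begin{equation}\label{disslow}
\Diss_0(t)+\HH(\pi(t)-p(t))\le\liminf_{\ep\to0}\Diss_\ep(t),
\end{equation}
where $\Diss_0$ refers to $p$.

The function $\Theta(t)=\limsup_{\ep\to0}\Theta_\ep(t)$ is bounded and measurable. For each $t$ we choose a subsequence along which $\Theta_\ep(t)\to\Theta(t)$ and the convergences of Theorem \ref{cpt} hold. This defines $u(t)$, $v(t)$ and $e(t)$. By Proposition \ref{stab}, $(u(t),v(t),e(t),p(t))\in\mathcal A(t)$ satisfies (qs1)$_r$, and $\Theta_0(t)=\Theta(t)$. At $t=0$ the displacements are $u_0$ and $v_0$, so $e(0)=e_0$ by \eqref{compat}.

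Write $\E_0(t)=\E_0(e(t),p(t))$. Any other subsequential limit at time $t$ is also stable, and has the same plastic strain $p(t)$. Testing the two states against each other shows that they have the same energy. By Theorem \ref{cpt}(d),
\begin{equation}\label{enlow}
\E_0(t)\le\liminf_{\ep\to0}\E_\ep(t)
\end{equation}
along the whole subsequence given by Helly's theorem.

If $\alpha>3$, the constraint \eqref{compat} is affine. By strict convexity of $Q_2$, the strain $e(t)$ is then determined by $p(t)$. So are $u(t)$ and $v(t)$, by \eqref{compat} in $\omega^+\times I$. In this case no $t$-dependent extraction is needed.

\emph{Step 3: Lower energy inequality.}
Let $s<t$, $a=u^0(t)-u^0(s)$ and $b=v^0(t)-v^0(s)$. Then $(u(t)-a,v(t)-b,\hat e,p(t))\in\mathcal A(s)$, where
\[
\hat e=e(t)-\sE(a,b)-L\nabla v(t)\odot\nabla b+\tfrac L2\nabla b\otimes\nabla b .
\]
By \eqref{apriori} and \eqref{vest}, $e(t)$ and $\nabla v(t)$ are bounded in $L^2$ uniformly in $t$. Hence
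\[
\hat e=e(t)-(t-s)\Lambda(t,v(t))+o(t-s)\qquad\text{in }L^2,
\]
uniformly in $s$ and $t$. Set $\mathcal G=\E_0+\Diss_0$. Stability at time $s$ gives
\[
\mathcal G(t)-\mathcal G(s)\ge(t-s)\big(\Theta_0(t)-\varrho(t-s)\big),
\]
with a nondecreasing function $\varrho$ such that $\varrho(0+)=0$.

Given $h>0$ and $\tau\in(0,h)$, we sum this inequality over the partition of $[0,t]$ whose interior nodes are the points $\tau+jh<t$, $j\ge0$. Since $\Theta_0$ is bounded,
\[
\mathcal G(t)-\mathcal G(0)\ge h\sum_j\Theta_0(\tau+jh)-Ch-t\varrho(h).
\]
Averaging over $\tau\in(0,h)$ and letting $h\to0$, we obtain
\begin{equation}\label{lowen}
\E_0(t)+\Diss_0(t)\ge\E_0(0)+\int_0^t\Theta_0(s)\,ds .
\end{equation}

\emph{Step 4: Energy balance and strong convergence.}
We combine \eqref{disslow}, \eqref{enlow}, (qs2), Fatou's lemma and \eqref{lowen}:
\begin{align*}
\E_0(t)+\Diss_0(t)+\HH(\pi(t)-p(t))&\le\liminf_{\ep\to0}\E_\ep(t)+\liminf_{\ep\to0}\Diss_\ep(t)\\
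&\le\limsup_{\ep\to0}\big(\E_\ep(t)+\Diss_\ep(t)\big)\\
&\le\E_0(0)+\int_0^t\Theta_0(s)\,ds\le\E_0(t)+\Diss_0(t).
\end{align*}
Equality must hold throughout. This proves (qs2)$_r$, the identity $\pi(t)=p(t)$, and \eqref{c1}.

Consider any subsequence that converges at time $t$ as in Theorem \ref{cpt}. Since the total energy converges, both lower bounds in Theorem \ref{cpt}(d) are attained as limits. By \eqref{lower}, $(1-\chi^\ep_{el})e^\ep(t)\to0$ in $L^2$, and $\chi^\ep_{el}e^\ep(t)$ converges in the norm induced by $Q$ as well as weakly. So $e^\ep(t)$ converges strongly. The same argument gives $p^\ep(t)\to p(t)$ in $L^2$ if $\eta_0>0$. If $\eta_0=0$, the hardening energy tends to zero. The last two limits do not depend on the subsequence, and the proof is complete.
\end{proof}

\section{Convergence of approximate minimizers}\label{appr}
We now check that Definition \ref{defep} includes the incremental scheme of \cite{MS,D}. Let $0=t^\ep_0<\dots<t^\ep_{N_\ep}=T$ be partitions whose mesh $h_\ep$ tends to zero, and let $0<k_\ep\to0$. Let $q_0^\ep\in\mathcal Q_\ep$ have finite energy and be stable at time $0$ up to the error $k_\ep$. Choose successively $q^\ep_i\in\mathcal Q_\ep$ such that
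\begin{equation}\label{incr}
\E_\ep(t^\ep_i,q^\ep_i)+\D_\ep(P^\ep_{i-1},P^\ep_i)\le\inf_{\hat q\in\mathcal Q_\ep}\big\{\E_\ep(t^\ep_i,\hat q)+\D_\ep(P_{i-1}^\ep,\hat P)\big\}+k_\ep(t^\ep_i-t^\ep_{i-1}).
\end{equation}
This is always possible, since the infimum is finite.

\begin{cor}\label{disc}
The right-continuous piecewise constant interpolant of $(q^\ep_i)$ is an $\ep$-quasistatic evolution with tolerance $\max\{h_\ep,(1+T)k_\ep\}$. In particular, if \eqref{hard} holds and the initial data converge as in Theorem \ref{main}, all conclusions of that theorem hold for the interpolants.
\end{cor}
\begin{proof}
By \eqref{incr} and the triangle inequality, $q_i^\ep$ is stable at time $t_i^\ep$ up to the error $(1+T)k_\ep$. This gives (qs1). Testing \eqref{incr} with $q^\ep_{i-1}$, we get
\[
\E_\ep(t_i^\ep,q^\ep_i)+\D_\ep(P^\ep_{i-1},P^\ep_i)\le\E_\ep(t^\ep_{i-1},q^\ep_{i-1})+\int_{t^\ep_{i-1}}^{t^\ep_i}\Theta_\ep(s,q^\ep_{i-1})\,ds+k_\ep(t^\ep_i-t^\ep_{i-1}).
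\]
We sum these inequalities up to the last node $t_i^\ep\le t$, and add the identity
$\E_\ep(t,q_i^\ep)=\E_\ep(t^\ep_i,q_i^\ep)+\int_{t_i^\ep}^t\Theta_\ep(s,q^\ep_i)\,ds$. The result is (qs2).
\end{proof}

If $u^0(0)=0$ and $v^0(0)=0$, the undeformed state $q_0^\ep=(\psi^\ep,Id)$ has zero energy and satisfies all the requirements. In particular, the reduced problem has a solution starting from the undeformed state, also for $\alpha=3$ and $\eta_0=0$.

\section{Optimality of the hardening threshold}\label{opt}
We now assume that the second condition in \eqref{hard} fails. Passing to a subsequence, we have
\begin{equation}\label{crit}
\eta_\ep/\ep^{\alpha-1}\to c_0\in[0,\infty),
\end{equation}
and in particular $\eta_0=0$. The densities $W_{el}$ and $W_{hard}$ and the set $K$ are arbitrary, subject to the assumptions of Section \ref{prel}. We take the von Mises potential $H(\xi)=\lambda|\xi|$ on $\md$, with $\lambda>0$.

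The plate is clamped on $\gamma_d=\partial\omega$ and loaded in biaxial tension. Let $\xi_0\in\mt$ be defined by $\C_2\xi_0=\Sigma_0:=\diag(2,1,0)$, and let
\[
v^0=0,\qquad u^0(t,x')=t\,\xi_0x'\ \text{ near }\overline\omega,\qquad T=\lambda/\sqrt2 .
\]
Away from $\overline\omega$ we multiply $u^0$ by a fixed cut-off function.

Let $a=(\be_1-\be_3)/\sqrt2$ and $b=(\be_1+\be_3)/\sqrt2$. The simple shear $Id+\tau a\otimes b$ has polar decomposition $R_\tau V_\tau$. The matrix $\log V_\tau\in\md$ has eigenvalues $0$ and $\pm\operatorname{arsinh}(\tau/2)$. We fix $s_0>0$ so small that $V_\tau\in K$ for $0\le\tau\le\tau_0:=2\sinh s_0$, and we assume that
\begin{equation}\label{gain}
c_0W_{hard}(V_{\tau_0})<\sqrt2\,\lambda(\sinh s_0-s_0).
\end{equation}
This holds for every $\lambda$ if $c_0=0$, and for all large $\lambda$ otherwise. It is equivalent to
\[
t_*:=\frac{\sqrt2\lambda s_0+c_0W_{hard}(V_{\tau_0})}{\tau_0}<T .
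\]

\begin{teo}\label{sharp}
Let $\alpha\ge3$, and assume \eqref{crit} and \eqref{gain}.
\begin{itemize}
\item[(i)] Every reduced quasistatic evolution starting from zero satisfies $e(t)=t\xi_0$ and $\Diss_0(t)=0$ for all $t<T$.
\item[(ii)] Let $q^\ep$ be $\ep$-quasistatic evolutions with tolerances $\kappa_\ep\to0$ and $q^\ep(0)=(\psi^\ep,Id)$. These exist by Corollary \ref{disc}. Then, for every $t\in(t_*,T)$,
\begin{equation}\label{gap}
\limsup_{\ep\to0}\big(\E_\ep(t,q^\ep(t))-\Diss_\ep(t)\big)<|\omega|\,Q_2(t\xi_0).
\end{equation}
Moreover, there is no subsequence along which $e^\ep(s)\deb\A(s\xi_0)$ in $L^2$ for all $s\in[0,t]$.
\end{itemize}
\end{teo}

Thus \eqref{c1} fails along every subsequence. It follows that, for a convergent sequence $\eta_\ep\ge0$, the conclusion of Theorem \ref{main} holds for all materials and data, and along all subsequences, if and only if $\eta_\ep/\ep^{\alpha-1}\to\infty$. Fine laminates are a well-known source of softening in finite plasticity \cite{CHM}. The proof uses one of them as a competitor.

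\begin{proof}
\emph{Step 1: The reduced evolution.}
Let $k=2|\omega|Q_2(\xi_0)$, and set
\[
m(t)=\Sigma_0:p(t)(\Omega\cup\Gamma_d),\qquad n(t)=\frac L2\int_\omega\Sigma_0:\nabla v(t)\otimes\nabla v(t)\,dx'\ge0 .
\]
Here $\mathcal O=\R^2$, so the left-hand side of \eqref{compat} has total mass zero. Therefore
\[
\Theta_0(t)=\int_\Omega\Sigma_0:e(t)\,dx=tk+n(t)-m(t).
\]
Since $p$ is trace-free, $\Sigma_0$ may be replaced by $\diag(1,0,-1)$ in the definition of $m$. Hence $|m(t)-m(s)|\le\Diss_0(t)/T$ for $s\le t$. In particular $m$ has bounded variation, and $n$ is integrable. By (qs2)$_r$,
\begin{align*}
\int_\Omega Q_2(e(t)-t\xi_0)\,dx+\Diss_0(t)&=\int_0^t\Theta_0(s)\,ds-t\Theta_0(t)+\tfrac12t^2k\\
&=\int_0^t(n(s)-n(t))\,ds+\int_0^t(m(t)-m(s))\,ds .
\end{align*}
It follows that, for $t<T$,
\begin{equation}\label{rel}
0\le\int_\Omega Q_2(e(t)-t\xi_0)\,dx+\Big(1-\frac tT\Big)\Diss_0(t)\le\int_0^tn(s)\,ds-t\,n(t).
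\end{equation}
So the average $\frac1t\int_0^tn\,ds$ is nonincreasing. By (qs2)$_r$ and \eqref{vest}, $n(t)\to0$ as $t\to0$. The average is nonnegative, hence it vanishes identically. Then the right-hand side of \eqref{rel} is nonpositive, which proves (i).

\emph{Step 2: Slip bands.}
Fix $t\in(t_*,T)$, $\beta>0$ and $\zeta\in C_c^\infty(\omega;[0,1])$. Choose $d\in\R^3$ such that $\xi_0+d\odot\be_3=\A\xi_0$. Let $\chi_\ep$ be the characteristic function of $[0,\beta\delta]+\mathbb Z$. Let $g_\ep$ be the $1$-periodic function with $g_\ep(0)=0$ and $\dot g_\ep=\chi_\ep-\beta\delta$, so that $|g_\ep|\le\beta\delta$. On the unscaled plate we define
\begin{gather*}
\tilde y(x)=x+\delta t\,\xi_0x'+\zeta(x')\Big(\delta t\,x_3d+\ep\tau_0\,g_\ep\big(\tfrac{b\cdot x}\ep\big)a\Big),\\
\tilde P(x)=V_{\tau(x)},\qquad\tau(x)=\tau_0\,\zeta(x')\,\chi_\ep\big(\tfrac{b\cdot x}\ep\big).
\end{gather*}
The map $\tilde y$ equals $\phi^\ep(t)$ on the lateral boundary. After rescaling, it defines a state $\hat q^\ep\in\mathcal Q_\ep$ at time $t$. We have
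\[
\nabla\tilde y=Id+\tau\,a\otimes b+\delta X_\zeta+O(\delta\ep),\qquad X_\zeta=t\xi_0+\zeta\,(t\,d\otimes\be_3-\beta\tau_0\,a\otimes b).
\]
The bands have volume fraction $O(\delta)$. On them $\nabla\tilde y\tilde P^{-1}=R_\tau+O(\delta)$, so their elastic energy is negligible. Outside the bands $\tilde P=Id$, and \eqref{taylor} applies.

For every $x_3\in I$, the function $x'\mapsto\delta^{-1}\chi_\ep(b\cdot\psi^\ep(x)/\ep)$ is periodic in $x_1$, with period $\sqrt2\ep$ and mean $\beta$. It therefore converges to $\beta$ in the sense of measures. Using \eqref{Dup} and \eqref{crit}, we obtain
\begin{multline*}
\limsup_{\ep\to0}\big(\E_\ep(t,\hat q^\ep)+\D_\ep(Id,\hat P^\ep)\big)\\
\le\int_\omega\Big[Q(X_\zeta)+\beta\Big(\sqrt2\lambda\operatorname{arsinh}\frac{\tau_0\zeta}2+c_0W_{hard}(V_{\tau_0\zeta})\Big)\Big]dx' .
\end{multline*}
Note that $\Sigma_0:a\odot b=1$. As $\zeta\to1$ a.e., the right-hand side tends to
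\[
|\omega|\Big[Q_2(t\xi_0)-\beta\tau_0(t-t_*)+\beta^2\tau_0^2\,Q(a\odot b)\Big].
\]
We can thus fix $\beta$ and $\zeta$ so that
\begin{equation}\label{comp2}
\limsup_{\ep\to0}\big(\E_\ep(t,\hat q^\ep)+\D_\ep(Id,\hat P^\ep)\big)<|\omega|\,Q_2(t\xi_0).
\end{equation}

\emph{Step 3: The three-dimensional evolutions.}
Since $v^0=0$, the factor multiplying the stress in \eqref{power} is uniformly bounded. By \eqref{taylor}, \eqref{kirch} and (H4), every state satisfies $|\sigma|\le C(|e|+\delta^{-1}W_{el}(F_{el}))$. Hence
\[
|\Theta_\ep(s,q)|\le C(1+\E_\ep(s,q))\qquad\text{for all }s\text{ and }q .
\]
By Gronwall's lemma and Lemma \ref{Dlow}, \eqref{shift} and \eqref{apriori} remain valid without \eqref{hard}.

The distance $D$ is symmetric, because $H$ is even. So
\[
\D_\ep(P^\ep(t),\hat P^\ep)\le\Diss_\ep(t)+\D_\ep(Id,\hat P^\ep).
\]
Testing (qs1) with $\hat q^\ep$ and using \eqref{shift} and \eqref{comp2}, we obtain \eqref{gap}.

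Finally, suppose that $e^\ep(s)\deb\A(s\xi_0)$ for all $s\le t$ along a subsequence. Neither \eqref{basic}, nor Lemma \ref{expand}, nor the first line of \eqref{lower} uses \eqref{hard}. The first two give $\Theta_\ep(s)\to sk$. By (qs2), dominated convergence and \eqref{lower},
\[
\limsup_{\ep\to0}\big(\E_\ep(t,q^\ep(t))+\Diss_\ep(t)\big)\le|\omega|\,Q_2(t\xi_0)\le\liminf_{\ep\to0}\E_\ep(t,q^\ep(t)).
\]
Then $\Diss_\ep(t)\to0$ and the energy tends to $|\omega|Q_2(t\xi_0)$, which contradicts \eqref{gap}.
\end{proof}

\end{document}
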